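# A Relational Model with Decidable Verification for Nondeterministic Quantum Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the lifted model of nondeterministic probabilistic programs, an adversary makes its choices before execution; in the relational model, it makes them at runtime. Feng and Xu argued that only the lifted model survives for quantum programs, because a mixed state does not determine an ensemble. In that model, partial correctness is undecidable even approximately. In this paper, we construct a relational model for their full language. Its adversary is a quantum machine which holds a purification of the program state and may postpone loop iterations. The resulting semantics is compositional on density operators. We give a Hoare logic, with a single hermitian operator as each assertion, which is sound and is complete up to arbitrarily small slack. Partial and total correctness thereby reduce exactly to semidefinite programming, and both correctness and refinement are decidable. If a loop cannot be postponed, its partial correctness can still be decided to any precision, using quasi-periodic invariants.

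## 1 Introduction

Nondeterministic choice leaves a decision to someone else: a later refinement step, a scheduler, or a hostile environment. A correctness proof must hold however the decision is made. Its meaning therefore depends on what the decision maker, traditionally called the *demon*, is allowed to know.

For probabilistic programs, He, Seidel and McIver [8] identified two answers. In the *relational* model the demon sees the current state. In the *lifted* model it commits to its choices in advance. The relational model underlies the standard refinement theory [15], and it is also the tractable one. A finite-state program in this model is a Markov decision process, which can be verified by linear programming. A loop in the lifted model can encode a probabilistic automaton, whose maximal acceptance probability cannot even be approximated [4, 14].

For nondeterministic quantum programs, termination was analysed in [12, 13], and various reachability problems were shown to be undecidable in [2, 22]. Feng and Xu [5] went beyond termination. They gave a lifted semantics and relatively complete Hoare logics whose assertions are possibly infinite sets of operators. They also showed that a direct transcription of the relational model is ill-defined, since two ensembles with the same density operator offer the demon different options. They concluded that lifting is the only natural approach, and the later study of refinement orders [6] also models programs as sets of super-operators. The quantum theory thus rests on the undecidable one of the two classical models.

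We show that the other model has a quantum counterpart. A demon which holds a purification of a mixed state can realise *every* ensemble of that state [9]. Its options then depend on the density operator alone. Our contributions are as follows.

- **A relational semantics** for the language of [5], including nested and nonterminating loops. It is defined by a quantum demon and proved to be compositional on density operators (Theorem 3.4).
- **A sound and complete Hoare logic** in which each assertion is one hermitian operator. Every valid formula has a finite proof after its precondition is lowered by an arbitrary $\varepsilon>0$ (Theorem 4.2).
- **Exact decision procedures.** Partial and total correctness reduce to semidefinite programs (SDPs) of size polynomial in the program and the dimension of its state space, and refinement is decidable (Theorem 6.1, Corollary 6.2). Conversely, even approximate verification is as hard as homogeneous semidefinite feasibility (Theorem 6.3).
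- **Approximate decidability without postponement.** The demon above may postpone loop iterations. For a loop where this is forbidden, partial correctness remains decidable up to any $\varepsilon$ (Theorem 6.4).

Our demon is stronger than that of [5]. Every formula we prove therefore also holds in the lifted model, while our completeness and decidability results concern the relational model.

Sec. 2 collects background, Sec. 3 defines the model, and Sec. 4 presents the logic. Examples follow in Sec. 5. Sec. 6 contains the algorithms and discusses related work, and Sec. 7 concludes. The longer proofs are given in full in the appendices.

## 2 Background on quantum computing

We fix a finite set of qubits, with state space $\mathcal H$ of dimension $d$. Let $\mathrm{Pos}$ be the cone of positive operators on $\mathcal H$, regarded as unnormalised states, and let $\sqsubseteq$ be the Löwner order. We write $\langle A,\rho\rangle=\operatorname{tr}(A\rho)$, and use $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Super-operators are completely positive and trace-nonincreasing, and $\mathcal E^\dagger$ is the adjoint of $\mathcal E$.

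A *memory* is a separable, infinite-dimensional Hilbert space $E$. For $\psi\in\mathcal H\otimes E$, let $r(\psi)=\operatorname{tr}_E|\psi\rangle\langle\psi|$. We say that $\psi$ *purifies* $r(\psi)$. The following facts are standard [9, 17, 19].

**Lemma 2.1.** *Let $\psi,\chi\in\mathcal H\otimes E$ and $\psi'\in\mathcal H\otimes E'$.*

1. *If $r(\psi)=r(\psi')$, then $(I\otimes V)\psi=\psi'$ for some unitary $V:E\to E'$.*
2. *$\|r(\psi)-r(\chi)\|_1\le(\|\psi\|+\|\chi\|)\,\|\psi-\chi\|$.*
3. *Every $\rho\in\mathrm{Pos}$ has a purification in $\mathcal H\otimes E$ at distance at most $\|r(\psi)-\rho\|_1^{1/2}$ from $\psi$.*

We also use the minimax theorem for bi-affine functions on finite-dimensional compact convex sets, and Tarski's theorem that the first-order theory of the reals is decidable. Sentences with a fixed number of quantifier blocks are decidable in polynomial space [18].

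**Notation conventions.** We identify $(\mathcal H\otimes E)\oplus(\mathcal H\otimes E')$ with $\mathcal H\otimes(E\oplus E')$, so that $r(\psi\oplus\psi')=r(\psi)+r(\psi')$. Operators on $\mathcal H$ are extended by the identity on the memory. Sums of sets are taken element-wise.

## 3 Nondeterministic quantum programs

### 3.1 Syntax

We use the language of [5]:

$$S::=\mathbf{skip}\mid\mathbf{abort}\mid\bar q:=0\mid\bar q\mathrel{*{=}}U\mid S_0;S_1\mid S_0\,\square\,S_1\mid\mathbf{if}\ \mathcal M[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}\mid\mathbf{while}\ \mathcal M[\bar q]\ \mathbf{do}\ S\ \mathbf{end}.$$

The first four statements are *basic*. Each has its usual super-operator $\mathcal E_S$, which is zero for $\mathbf{abort}$. The guard $\mathcal M=\{P_0,P_1\}$ is a projective measurement, and we put $\mathcal P^i(\rho)=P_i\rho P_i$. We abbreviate the conditional by $\mathit{If}$, and the loop with body $S$ by $W$. The loop exits on outcome $0$.

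### 3.2 Quantum Demons

The demon never acts on the program qubits directly. It holds a purification of the input and receives everything the program discards, including a coherent record of each measurement. A *move* is an operator $I\otimes V$, where $V$ is an isometry between memories.

**Definition 3.1.** The *behaviours* of a program are the linear maps obtained by composing one of the following maps with a move on each side. Here $L_i$ ranges over behaviours of $S_i$.

- For a basic statement with Kraus operators $K_1,\dots,K_m$: $\ \psi\mapsto K_1\psi\oplus\dots\oplus K_m\psi$.
- For $S_0;S_1$: $\ \psi\mapsto L_1L_0\psi$.
- For $S_0\,\square\,S_1$: $\ \psi_0\oplus\psi_1\mapsto L_0\psi_0\oplus L_1\psi_1$.
- For $\mathit{If}$: $\ \psi\mapsto L_0P_0\psi\oplus L_1P_1\psi$.
- For $W$: $\ \psi_0\mapsto\bigoplus_{k\ge0}P_0\xi_k$. In round $k$, a move sends $\psi_k$ to $\xi_k\oplus\omega_k$, and $\psi_{k+1}=L^{(k)}P_1\xi_k\oplus\omega_k$ for a behaviour $L^{(k)}$ of $S$. For all but finitely many $k$, the move has $\omega_k=0$ identically.

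At a choice, a qubit of the demon's memory selects the branch. In a loop, the component $\omega_k$ *waits* for one round, as it might under an asynchronous scheduler. The finiteness condition prevents the demon from causing nontermination merely by waiting.

By structural induction, all behaviours are contractions, and the direct sum of two behaviours of $S$ is a behaviour of $S$. For the latter, run the two in orthogonal sectors of the memory; reordering summands is a move.

### 3.3 Denotational Semantics

**Definition 3.2.** For $\rho\in\mathrm{Pos}$, let $[\![S]\!](\rho)$ be the closure of
$$\{r(L\psi):L\text{ is a behaviour of }S,\ r(\psi)=\rho\}.$$

**Lemma 3.3.**

1. *The graph $\{(\rho,\sigma):\sigma\in[\![S]\!](\rho)\}$ is a closed convex cone, on which $\operatorname{tr}\sigma\le\operatorname{tr}\rho$.*
2. *If $r(\chi)\in[\![S]\!](r(\psi))$ and $\eta>0$, then $\|L\psi-\chi\|\le\eta$ for some behaviour $L$ of $S$.*

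*Proof.* By Lemma 2.1(1), any one purification of $\rho$ suffices in Definition 3.2. For (2), take a behaviour whose output state is within $\eta^2$ of $r(\chi)$. By Lemma 2.1(3) and (1), a final move brings its output vector within $\eta$ of $\chi$.

For (1), scaling and direct sums show that the graph is a convex cone. If $\rho_n\to\rho$, choose purifications $\psi_n\to\psi$. Then $\|r(L\psi_n)-r(L\psi)\|_1\to0$ uniformly in $L$, so the graph is closed. The trace bound holds because behaviours are contractions. ∎

A *run* of $W$ from $\rho$ is a sequence of pairs $x_k,y_k\in\mathrm{Pos}$, with $y_k=0$ for all large $k$, such that
$$x_0+y_0=\rho,\qquad x_{k+1}+y_{k+1}\in y_k+[\![S]\!](\mathcal P^1(x_k)).$$
Its *output* is $\sum_k\mathcal P^0(x_k)$. The next theorem eliminates the demon's memory from the semantics.

**Theorem 3.4.** *For basic $S$, $[\![S]\!](\rho)=\{\mathcal E_S(\rho)\}$. Moreover,*
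$$\begin{aligned}
[\![S_0;S_1]\!](\rho)&=\bigcup_{\tau\in[\![S_0]\!](\rho)}[\![S_1]\!](\tau),\\
[\![S_0\,\square\,S_1]\!](\rho)&=\bigcup_{\rho_0+\rho_1=\rho,\ \rho_i\in\mathrm{Pos}}\big([\![S_0]\!](\rho_0)+[\![S_1]\!](\rho_1)\big),\\
[\![\mathit{If}]\!](\rho)&=[\![S_0]\!](\mathcal P^0(\rho))+[\![S_1]\!](\mathcal P^1(\rho)),
\end{aligned}$$
*and $[\![W]\!](\rho)$ is the closure of the set of outputs of runs from $\rho$.*

*Proof.* The basic case is immediate. For "$\subseteq$", apply $r$ to the vectors in Definition 3.1. For the loop, this means taking $x_k=r(\xi_k)$ and $y_k=r(\omega_k)$. The three displayed right-hand sides are compact by Lemma 3.3(1), so the inclusions survive closure.

For "$\supseteq$", choose purifications of all the intermediate states on the right. Each decomposition $\rho_0+\rho_1$ or $x_k+y_k$ is realised exactly by a move, by Lemma 2.1(1). Each transition of a subprogram is realised with arbitrarily small error, by Lemma 3.3(2). Since all maps are contractions, these errors at most add up. In a loop, allow error $2^{-k}\eta$ in round $k$. Lemma 2.1(2) then gives the claim. ∎

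### 3.4 Relational and Lifted Models Compared

By induction using Theorem 3.4, every super-operator $\mathcal E$ in the lifted semantics of $S$ satisfies $\mathcal E(\rho)\in[\![S]\!](\rho)$.

For programs without $\square$, the two semantics agree. Indeed, let $\mathcal D$ be the usual super-operator of a deterministic loop. Along any run,
$$\mathcal D(\rho)=\sum_{k<n}\mathcal P^0(x_k)+\mathcal D(x_n+y_n),$$
and once waiting has ended the last term is the remaining output.

**Example 3.5.** The obstacle found in [5] concerns $S=\mathbf{skip}\,\square\,q\mathrel{*{=}}X$ on the state $I/2$. This state can be prepared by measuring in the basis $\{|0\rangle,|1\rangle\}$ or in the basis $\{|+\rangle,|-\rangle\}$. A demon which only reads the outcome can force the output $|0\rangle$ in the first case, but not in the second.

In our model both preparations give
$$[\![S]\!](I/2)=\{\sigma\in\mathrm{Pos}:\operatorname{tr}\sigma=1,\ \langle X,\sigma\rangle=0\}.$$
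Both branches preserve $\langle X,\cdot\rangle$, and each such $\sigma$ arises from the decomposition $I/2=\sigma/2+X\sigma X/2$. Physically, the demon can read the measurement record in whichever basis it likes.

The clause for $\square$ is forced in the following sense. A demon which can be told which component of an ensemble is present satisfies
$$[\![S]\!](\rho)+[\![S]\!](\rho')\subseteq[\![S]\!](\rho+\rho').$$
Any semantics on density operators which obeys this law and allows both branches of a choice must contain our right-hand side for $\square$. Unlike in the classical case, the inclusion can be strict: take $\rho,\rho'$ proportional to $|+\rangle\langle+|$ and $|-\rangle\langle-|$ in Example 3.5.

## 4 Verification of nondeterministic quantum programs

### 4.1 Correctness Formula

For arbitrary hermitian $N$ and $M$, write $\models\{N\}\,S\,\{M\}$ if
$$\langle N,\rho\rangle\le\langle M,\sigma\rangle\qquad\text{for all }\rho\in\mathrm{Pos}\text{ and }\sigma\in[\![S]\!](\rho).$$
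For $0\sqsubseteq N,M\sqsubseteq I$, this is total correctness. Partial correctness adds $\operatorname{tr}\rho-\operatorname{tr}\sigma$ to the right-hand side, so it is the statement $\models\{N-I\}\,S\,\{M-I\}$. Almost-sure termination is $\models\{I\}\,S\,\{I\}$.

An assertion in [5] is a set $\Theta$ of operators, evaluated as $\inf_{N\in\Theta}\langle N,\rho\rangle$. Finite assertions reduce to single operators.

**Lemma 4.1.** *Let $\Theta$ and $\Psi$ be finite and nonempty. Then $\{\Theta\}\,S\,\{\Psi\}$ is totally correct iff, for each $M\in\Psi$, some convex combination $N$ of $\Theta$ satisfies $\models\{N\}\,S\,\{M\}$. The same holds for partial correctness after subtracting $I$ from all operators.*

*Proof.* Fix $M\in\Psi$. Apply the minimax theorem to $\langle N,\rho\rangle-\langle M,\sigma\rangle$, where $N$ ranges over the convex hull of $\Theta$, and $(\rho,\sigma)$ over the graph of $[\![S]\!]$ with $\operatorname{tr}\rho\le1$. ∎

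### 4.2 Proof System

All assertions below are hermitian operators, and $\vdash$ denotes finite derivability.

$$\text{(Basic)}\ \ \{\mathcal E_S^\dagger(M)\}\,S\,\{M\}\qquad\qquad\text{(Imp)}\ \ \frac{N\sqsubseteq N'\quad\{N'\}\,S\,\{M'\}\quad M'\sqsubseteq M}{\{N\}\,S\,\{M\}}$$

$$\text{(Seq)}\ \ \frac{\{N\}\,S_0\,\{A\}\quad\{A\}\,S_1\,\{M\}}{\{N\}\,S_0;S_1\,\{M\}}\qquad\qquad\text{(NDet)}\ \ \frac{\{N\}\,S_0\,\{M\}\quad\{N\}\,S_1\,\{M\}}{\{N\}\,S_0\,\square\,S_1\,\{M\}}$$

$$\text{(Meas)}\ \ \frac{\{A_0\}\,S_0\,\{M\}\quad\{A_1\}\,S_1\,\{M\}}{\{\mathcal P^0(A_0)+\mathcal P^1(A_1)\}\ \mathit{If}\ \{M\}}$$

$$\text{(While)}\ \ \frac{\{A\}\,S\,\{J\}\quad J\sqsubseteq\mathcal P^0(M)+\mathcal P^1(A)\quad J\sqsubseteq0}{\{J\}\,W\,\{M\}}$$

$$\text{(WhileT)}\ \ \frac{\{A\}\,S\,\{J\}\quad J\sqsubseteq\mathcal P^0(M)+\mathcal P^1(A)\quad\{B\}\,S\,\{-R\}\quad0\sqsubseteq R\quad J\sqsubseteq R+\mathcal P^1(B)}{\{J\}\,W\,\{M\}}$$

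Up to the shift by $I$, the rules other than (WhileT) are the partial correctness rules of [5, 20] for single operators. The difference is that our assertions have no lower bound. In (WhileT), $J$ is the invariant and $R$ is a ranking operator, in the spirit of [12]. Each iteration must decrease $R$ by at least the current value of $J$.

**Theorem 4.2.** *For every program $S$ and all hermitian $N,M$,*
$$\models\{N\}\,S\,\{M\}\quad\Longleftrightarrow\quad\vdash\{N-\varepsilon I\}\,S\,\{M\}\ \text{ for all }\varepsilon>0.$$
*The premises $\{B\}\,S\,\{-R\}$ can always be derived without (WhileT). If $M\sqsubseteq0$, then (WhileT) is not needed at all.*

*Proof (sketch).* Soundness follows from Theorem 3.4. For completeness, the worst-case expectation of $M$ is a convex function of the input, and assertions should be linear functions below it. Two difficulties arise. Tight linear minorants need not exist, and any slack lost in a loop body would accumulate over the iterations.

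We therefore let the demon inject extra mass anywhere, at a price $K$ per unit. Since behaviours are linear contractions, injecting total mass $\delta$ changes the output by $O(\sqrt\delta)$, however long the program runs. Slack is thus paid only once. Separation arguments then produce the intermediate assertions, and a maximal linear minorant is a loop invariant. Appendices A and B.1 give the full proof. ∎

## 5 Case studies

### 5.1 Existing Proofs

The three case studies of [5] are an error correction scheme, the Deutsch algorithm, and a quantum walk. Their proofs use only single-operator assertions and the rules above, after the shift by $I$ for the walk. They therefore establish correctness against the quantum demon as well. In particular, the bit-flip code remains correct when the noise is chosen by an adversary entangled with the input.

### 5.2 Slack and Negative Assertions

Consider $q:=0;\ (\mathbf{skip}\,\square\,q\mathrel{*{=}}Z)$. Its output is always $|0\rangle$, so the formula with precondition $I/2$ and postcondition $|+\rangle\langle+|$ is valid. A proof with slack $\varepsilon$ needs an intermediate assertion $A$ with
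$$A\sqsubseteq|+\rangle\langle+|,\qquad A\sqsubseteq|-\rangle\langle-|,\qquad\langle0|A|0\rangle\ge\tfrac12-\varepsilon.$$
For $\varepsilon>0$, we can take $A=\operatorname{diag}(\frac12-\varepsilon,\ \frac12-\frac1{4\varepsilon})$. For $\varepsilon=0$, the off-diagonal entry of $A$ would have to equal both $\frac12$ and $-\frac12$. Also, the only positive operator below both projectors is $0$. Hence neither the slack nor the negative assertions can be removed from Theorem 4.2.

### 5.3 A Terminating Loop

Let $W$ measure $q$ in the computational basis and have body $q\mathrel{*{=}}H\ \square\ q\mathrel{*{=}}X$. Take
$$J=A=M=I,\qquad R=\operatorname{diag}(1,5),\qquad B=-\operatorname{diag}(7,4).$$
Then $B\sqsubseteq-HRH$, $B\sqsubseteq-XRX$, and $R+\mathcal P^1(B)=I$. Rule (WhileT) proves that $W$ terminates almost surely against every quantum demon.

## 6 Automated verification

From now on, input matrices have algebraic entries. For the complexity bounds, they are $d\times d$ matrices over $\mathbb Q(i)$.

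### 6.1 Deciding Correctness and Refinement

We define a system $\Phi_S(N,M)$ of linear matrix inequalities, introducing fresh unknowns at each step.

| Program | Constraints |
|---|---|
| basic $S$ | $N\sqsubseteq\mathcal E_S^\dagger(M)$ |
| $S_0;S_1$ | $\Phi_{S_0}(N,A)$, $\ \Phi_{S_1}(A,M)$ |
| $S_0\,\square\,S_1$ | $\Phi_{S_0}(N,M)$, $\ \Phi_{S_1}(N,M)$ |
| $\mathit{If}$ | $N\sqsubseteq\mathcal P^0(A_0)+\mathcal P^1(A_1)$, $\ \Phi_{S_0}(A_0,M)$, $\ \Phi_{S_1}(A_1,M)$ |
| $W$ | $N\sqsubseteq J\sqsubseteq\mathcal P^0(M)+\mathcal P^1(A)$, $\ \Phi_S(A,J)$, $\ 0\sqsubseteq R$, $\ J\sqsubseteq R+\mathcal P^1(B)$, $\ \Phi^0_S(B,-R)$ |

The system $\Phi^0$ is defined by the same recursion, with $\Phi^0$ in place of $\Phi$ and with the last three loop constraints replaced by $J\sqsubseteq0$. Thus $\Phi_S^0$ has $O(|S|)$ constraints and $\Phi_S$ has $O(|S|^2)$, each of size $d\times d$.

**Theorem 6.1.** *For every program $S$ and all hermitian $N,M$,*
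$$\min_{\operatorname{tr}\rho=1,\ \sigma\in[\![S]\!](\rho)}\big(\langle M,\sigma\rangle-\langle N,\rho\rangle\big)=\sup\{\lambda:\Phi_S(N+\lambda I,M)\text{ is feasible}\}.$$
*Consequently, partial and total correctness for finite assertions, and almost-sure termination, are decidable in space polynomial in $d$ and the input size.*

*Proof.* A solution of $\Phi_S$ gives a derivation. Conversely, each derivation supplied by Theorem 4.2 gives a solution. Rule (Imp) is absorbed because feasibility is preserved by lowering $N$ or raising $M$. Rule (While) corresponds to setting $B$, $R$ and the unknowns of $\Phi_S^0(B,-R)$ to zero. The equality now follows from Theorem 4.2.

Validity says that for every $\varepsilon>0$ the system $\Phi_S(N-\varepsilon I,M)$ is feasible. This is a sentence of polynomial size with two quantifier blocks. For finite assertions, add the convex weights of Lemma 4.1 as unknowns. ∎

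Say that $T$ *refines* $S$ if $[\![T]\!](\rho)\subseteq[\![S]\!](\rho)$ for all $\rho$. By Theorem 3.4, every program construct preserves refinement.

**Corollary 6.2.** *The graph of $[\![S]\!]$ is semialgebraic, with a computable description. Refinement is decidable, and $T$ refines $S$ iff every formula valid for $S$ is valid for $T$.*

*Proof.* A closed convex cone is the intersection of the homogeneous half-spaces containing it. For the graph of $[\![S]\!]$, these half-spaces are exactly the valid formulas, which gives the last claim. By Theorem 6.1, $\sigma\in[\![S]\!](\rho)$ iff $\langle N,\rho\rangle\le\langle M,\sigma\rangle$ whenever $\Phi_S(N,M)$ is feasible. This is a first-order condition, so Tarski's theorem applies. ∎

The same argument decides the Smyth and Hoare variants of refinement, in which each output of $T$ must lie above, respectively below, some output of $S$. It also decides angelic correctness, which asks only for *some* satisfactory output for each input.

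### 6.2 A Lower Bound

Semidefinite programming cannot be avoided, even for approximate verification.

**Theorem 6.3.** *Given hermitian matrices $A_1,\dots,A_m$ over $\mathbb Q(i)$, one can construct in polynomial time a loop $W$ of polynomial dimension, with a loop-free body, and a unit-trace state $\rho$, with the following property. If some density operator $\pi$ satisfies $\langle A_j,\pi\rangle=0$ for all $j$, then $0\in[\![W]\!](\rho)$. Otherwise $\models\{I\}\,W\,\{I\}$.*

The proof is in Appendix B.2.

### 6.3 Demons Which Never Wait

Waiting is what lets a single invariant serve for all iterations. We now show that approximate decidability does not depend on it. Write $\models^0\{N\}\,W\,\{M\}$ for validity when the demon never waits in the loop $W$ itself, so that all runs have $y_k=0$. The body is an arbitrary program with the semantics of Sec. 3.

**Theorem 6.4.** *There is an algorithm which, given $W$, hermitian $N$ and $M$ with $M\sqsubseteq0$, and a rational $\varepsilon>0$, always halts and correctly reports either $\not\models^0\{N\}\,W\,\{M\}$ or $\models^0\{N-\varepsilon I\}\,W\,\{M\}$.*

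No such algorithm exists in the lifted model, even for loop-free bodies. There, a choice between the letters of a probabilistic automaton and a stop command makes the demon select an input word. It is undecidable whether some word is accepted with probability close to $1$ or all words are accepted with probability close to $0$ [4, 14].

*Proof (sketch).* A violation is witnessed by a finite part of a run. A valid formula is witnessed by an infinite sequence of invariants $J_k$, one for each round, and we need a finite description of such a sequence.

Pair the invariants with a worst-case sequence of states $y_k$. The limits $a(s)=\lim_k\langle J_{k+s},y_k\rangle$ exist, and they form a Toeplitz matrix of finite rank. Hence $a$ is a trigonometric polynomial. Averaging the invariants over approximate periods of $a$ makes them quasi-periodic at arbitrarily small cost. Quasi-periodic invariants can be found using Tarski's theorem. Appendix B.3 gives the full proof. ∎

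### 6.4 Related Work

**Bounded interaction.** It is well known that an adversary which interacts with a purified system for a fixed number of rounds is described by an SDP [1, 7, 10]. A space-bounded version appears in [11]. For loop-free programs, Theorem 6.1 is a form of this fact.

**Catalysts.** Kitaev's point games [16] and the work of Belovs and Yolcu [3, 23] remove the time index from such SDPs by means of a small catalytic state. Waiting corresponds to their ability to skip a query, and the injection argument in Appendix A is modelled on their treatment of the catalyst. Our additions are the compositional semantics, the treatment of nested loops and divergence, the complete logic, and Theorem 6.4. The averaging in that theorem is a version of Bochner–Fejér summation.

**Program analysis.** SDPs have been used to generate invariants and ranking functions for quantum programs [12, 21]. The tool of [5] uses them to compare assertions, with loop invariants supplied by the user. Theorem 4.2 identifies the adversary against which single-operator reasoning is complete, and Theorem 6.1 finds the invariants automatically.

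## 7 Conclusion

Nondeterministic quantum programs have a relational model, obtained by giving the demon a purification of the program state. Semidefinite programming plays the role in this model that linear programming plays for Markov decision processes. The model has a compositional semantics, a complete Hoare logic with single-operator assertions, and decidable correctness and refinement.

Several questions remain. Our algorithms concern a fixed set of qubits, and the SDPs have size exponential in their number. We have not decided refinement uniformly over all extensions by further qubits, and we have no complexity bound for Theorem 6.4. Programs which combine angelic and demonic choice need a further idea, since two opponents cannot both hold the purification.

## Appendix A: Noisy behaviours and interpolation

A *noisy behaviour* of $S$ is a contraction $\Lambda:(\mathcal H\otimes E)\oplus\mathcal N\to\mathcal H\otimes E'$, for some Hilbert space $\mathcal N$, whose restriction to $\mathcal H\otimes E$ is a behaviour of $S$. Let $G_S$ be the set of all triples
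$$\big(r(\psi),\ r(\Lambda(\psi\oplus\varphi)),\ \delta\big)\qquad\text{with }\Lambda\text{ a noisy behaviour of }S\text{ and }\|\varphi\|^2\le\delta.$$

**Lemma A.1.**

1. *$G_S$ is a convex cone. It contains $(r(\psi),r(L\psi),0)$ for every behaviour $L$ of $S$.*
2. *If $(\rho,\sigma,\delta)\in G_S$, then $\operatorname{tr}\sigma\le\operatorname{tr}\rho+\delta$, and $\|\sigma-\sigma'\|_1\le2\sqrt{\delta\operatorname{tr}\rho}+\delta$ for some $\sigma'\in[\![S]\!](\rho)$.*
3. *Let $e\in\mathrm{Pos}$. If $(\rho+e,\sigma,\delta)\in G_S$, then $(\rho,\sigma,\delta+\operatorname{tr}e)\in G_S$. Also $(0,e,\operatorname{tr}e)\in G_S$.*
4. *If $(\rho,\tau,\delta_0)\in G_{S_0}$ and $(\tau,\sigma,\delta_1)\in G_{S_1}$, then $(\rho,\sigma,\delta_0+\delta_1)\in G_{S_0;S_1}$.*
5. *$G_{S_0}\cup G_{S_1}\subseteq G_{S_0\square S_1}$.*
6. *If $(\mathcal P^i(\rho),\sigma_i,\delta_i)\in G_{S_i}$ for $i=0,1$, then $(\rho,\sigma_0+\sigma_1,\delta_0+\delta_1)\in G_{\mathit{If}}$.*
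7. *Let $x,y\in\mathrm{Pos}$. If $(\mathcal P^1(x),\tau,\delta)\in G_S$ and $(y+\tau,\sigma,\delta')\in G_W$, then $(x+y,\mathcal P^0(x)+\sigma,\delta+\delta')\in G_W$.*

*Proof.* Clause (1) follows by scaling and taking direct sums. For (2), take $\sigma'=r(\Lambda(\psi\oplus0))$ and apply Lemma 2.1(2).

In the remaining clauses, Lemma 2.1(1) lets us match different purifications of a state by a unitary move. For the first part of (3), purify $\rho+e$ as $\psi\oplus\chi$ with $r(\chi)=e$, and count the second summand as noise. The restriction to the first summand is a behaviour, because the inclusion of that summand is a move. For the second part, use $\psi\oplus\chi\mapsto L\psi\oplus\chi$ for any behaviour $L$.

For (4), (6) and (7), use respectively
$$\Lambda_1\big(\Lambda_0(\psi\oplus\varphi_0)\oplus\varphi_1\big),\qquad\Lambda_0(P_0\psi\oplus\varphi_0)\oplus\Lambda_1(P_1\psi\oplus\varphi_1),$$
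$$P_0\xi\oplus\Lambda_W\big((\Lambda_S(P_1\xi\oplus\varphi)\oplus\omega)\oplus\varphi'\big),$$
where $r(\xi)=x$ and $r(\omega)=y$. Each map is a contraction on the direct sum of all its arguments, and setting the noise to zero gives a behaviour. For (5), send the whole input to one branch. ∎

Given $K\ge0$, define on $\mathrm{Pos}$
$$v_{S,M}(\rho)=\inf\{\langle M,\sigma\rangle+K\delta:(\rho,\sigma,\delta)\in G_S\}.$$
This function is sublinear, with values in $[-\infty,\infty)$. By Lemma A.1(1),
$$v_{S,M}(\rho)\le\langle M,\sigma\rangle\qquad\text{for all }\sigma\in[\![S]\!](\rho).\tag{1}$$
In particular $v_{S,M}(\rho)\le\|M\|\operatorname{tr}\rho$, and $v_{S,M}\le0$ if $M\sqsubseteq0$. We write $N\le v$ if $\langle N,\rho\rangle\le v(\rho)$ for all $\rho\in\mathrm{Pos}$.

**Lemma A.2.** *If $\models\{N\}\,S\,\{M\}$, $\varepsilon>0$ and $K\ge\|M\|+\|M\|^2/\varepsilon$, then $N-\varepsilon I\le v_{S,M}$.*

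*Proof.* For $(\rho,\sigma,\delta)\in G_S$, Lemma A.1(2) gives
$$\langle M,\sigma\rangle\ge\langle N,\rho\rangle-\|M\|\big(2\sqrt{\delta\operatorname{tr}\rho}+\delta\big)\ge\langle N,\rho\rangle-\varepsilon\operatorname{tr}\rho-K\delta.\qquad∎$$

**Lemma A.3 (Interpolation).** *Let $D$ be $\mathrm{Pos}$ or $\mathrm{Pos}\times\mathrm{Pos}$, and let $v:D\to[-\infty,\infty)$ be sublinear. Let $\mathcal C\subseteq D\times\mathbb R$ be a convex cone which projects onto $D$, with $t\le v(z)$ for all $(z,t)\in\mathcal C$. Then there is a real linear functional $\ell$ with $t\le\ell(z)\le v(z)$ for all $(z,t)\in\mathcal C$.*

*Proof.* Separate $\mathcal C$ from the disjoint convex set $\{(z,t):t>v(z)\}$. Both are invariant under positive scaling, so there is a nonzero functional $\alpha t-\ell(z)$ which is nonpositive on the first and nonnegative on the second. Clearly $\alpha\ge0$. If $\alpha=0$, then $\ell$ vanishes on $D$ and hence is zero, a contradiction. Now divide by $\alpha$. ∎

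**Lemma A.4.** *Suppose that $\langle F,x\rangle\le\langle J,\tau\rangle+K\delta$ whenever $x\in\mathrm{Pos}$ and $(\mathcal P^1(x),\tau,\delta)\in G_S$. Then there is a hermitian $A\le v_{S,J}$ with $F\sqsubseteq\mathcal P^1(A)$.*

*Proof.* Apply Lemma A.3 to $v_{S,J}$ and the cone
$$\{(\mathcal P^1(x)+e,\ \langle F,x\rangle-K\operatorname{tr}e):x,e\in\mathrm{Pos}\}.$$
Its hypothesis holds by Lemma A.1(3). Represent $\ell$ by $A$ and set $e=0$. ∎

## Appendix B: Proof details

### B.1 Proof of Theorem 4.2

**Soundness.** The rules other than the loop rules are immediate from Theorem 3.4. For the loop rules, consider a run from $\rho$ and put $z_k=x_k+y_k$. Then $z_{k+1}=y_k+\tau_k$ for some $\tau_k\in[\![S]\!](\mathcal P^1(x_k))$. The first two premises give
$$\langle J,x_k\rangle\le\langle M,\mathcal P^0(x_k)\rangle+\langle J,\tau_k\rangle.$$
Adding $\langle J,y_k\rangle$ to both sides and summing,
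$$\langle J,\rho\rangle\le\sum_{k<n}\langle M,\mathcal P^0(x_k)\rangle+\langle J,z_n\rangle.$$
It remains to show that $\liminf_n\langle J,z_n\rangle\le0$. For (While), this holds because $J\sqsubseteq0$. For (WhileT), once waiting has ended,
$$\langle J,z_k\rangle\le\langle R,z_k\rangle+\langle B,\mathcal P^1(z_k)\rangle\le\langle R,z_k\rangle-\langle R,z_{k+1}\rangle.$$
So the partial sums of $\langle J,z_k\rangle$ are bounded above, as required. Letting $\varepsilon\to0$ proves the implication from right to left.

**Completeness.** By Lemma A.2 and (Imp), it suffices to prove the following.

> **Claim.** For all $K\ge0$ and $\varepsilon>0$, if $N\le v_{S,M}$ then $\vdash\{N-\varepsilon I\}\,S\,\{M-\varepsilon I\}$. Ranking premises are derived without (WhileT), and so is the whole formula if $M\sqsubseteq0$.

The same $\varepsilon$ is subtracted on both sides, which is why the slack does not accumulate. We use structural induction. In each case, if $M\sqsubseteq0$, then (1) shows that the postconditions passed to subprograms are also $\sqsubseteq0$.

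*Basic statements.* By (1), $N\sqsubseteq\mathcal E_S^\dagger(M)$. Since $\mathcal E_S^\dagger(I)\sqsubseteq I$, the claim follows.

*Choice.* Lemma A.1(5) gives $N\le v_{S_i,M}$ for both $i$. Apply the induction hypothesis and (NDet).

*Sequential composition.* Apply Lemma A.3 to $v_{S_1,M}$ and the cone
$$\{(\tau,\ \langle N,\rho\rangle-K\delta):(\rho,\tau,\delta)\in G_{S_0}\}.$$
Its hypotheses hold by Lemma A.1(3) and (4). We obtain $A$ with $N\le v_{S_0,A}$ and $A\le v_{S_1,M}$. Apply the induction hypothesis and (Seq).

*Conditional.* Apply Lemma A.3 to $(z_0,z_1)\mapsto v_{S_0,M}(z_0)+v_{S_1,M}(z_1)$ and the cone of all
$$\Big(\big(\mathcal P^0(\rho)+e_0,\ \mathcal P^1(\rho)+e_1\big),\ \langle N,\rho\rangle-K\operatorname{tr}(e_0+e_1)\Big),\qquad\rho,e_0,e_1\in\mathrm{Pos}.$$
Its hypotheses hold by Lemma A.1(3) and (6). We obtain $A_i\le v_{S_i,M}$ with $N\sqsubseteq\mathcal P^0(A_0)+\mathcal P^1(A_1)$. Since $\mathcal P^0(I)+\mathcal P^1(I)=I$, the induction hypothesis, (Meas) and (Imp) finish this case.

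*Loop: the invariant.* Put $v=v_{W,M}$. The set $\{J:N\sqsubseteq J,\ J\le v\}$ is nonempty and compact. Let $J$ be an element of maximal trace. Apply Lemma A.3 to $v$ and the cone of all
$$\big(y+\tau,\ \langle J,x+y\rangle-\langle M,\mathcal P^0(x)\rangle-K\delta\big),\qquad x,y\in\mathrm{Pos},\quad(\mathcal P^1(x),\tau,\delta)\in G_S.$$
Its hypotheses hold by $J\le v$ and Lemma A.1(7). We obtain $J'\le v$. Taking $x=\tau=0$ and $\delta=0$ shows that $J\sqsubseteq J'$, so $J'=J$ by maximality. Taking $y=0$ now gives
$$\langle J-\mathcal P^0(M),x\rangle\le\langle J,\tau\rangle+K\delta.$$
By Lemma A.4, there is $A\le v_{S,J}$ with $J\sqsubseteq\mathcal P^0(M)+\mathcal P^1(A)$. Using the induction hypothesis,
$$\vdash\{A-\varepsilon I\}\,S\,\{J-\varepsilon I\},\qquad J-\varepsilon I\sqsubseteq\mathcal P^0(M-\varepsilon I)+\mathcal P^1(A-\varepsilon I).$$
If $M\sqsubseteq0$, then $J\sqsubseteq0$, and (While) and (Imp) complete the proof.

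*Loop: the ranking operator.* For general $M$, we first show that for some $K'>0$,
$$\langle J-\varepsilon I,x\rangle\le K'\big(\delta+\|x-\tau\|_1\big)\qquad\text{whenever }x\in\mathrm{Pos},\ (\mathcal P^1(x),\tau,\delta)\in G_S.\tag{2}$$
Otherwise, for each $n$ there is a counterexample $(x_n,\tau_n,\delta_n)$ with $K'=n$ and $\operatorname{tr}x_n=1$. Then $\delta_n\to0$ and $x_n-\tau_n\to0$. A limit point $x$ of the $x_n$ satisfies $\langle J,x\rangle\ge\varepsilon$.

By Lemmas A.1(2) and 3.3(1), $x\in[\![S]\!](\mathcal P^1(x))$. Comparing traces gives $\mathcal P^0(x)=0$. The constant run at $x$ therefore has output $0$. By (1), $\langle J,x\rangle\le v(x)\le0$, a contradiction. This proves (2).

Inequality (2) says that the convex cone of pairs $(x-\tau,\ \langle J-\varepsilon I,x\rangle-K'\delta)$ lies below the norm $K'\|\cdot\|_1$. By the Hahn–Banach theorem, there is a hermitian $R_0$ with $\|R_0\|\le K'$ and
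$$\langle J-\varepsilon I,x\rangle-K'\delta\le\langle R_0,x-\tau\rangle.$$
Put $R_1=R_0+K'I$, which is positive. Since $\operatorname{tr}\tau\le\operatorname{tr}x+\delta$,
$$\langle J-\varepsilon I-R_1,x\rangle\le\langle-R_1,\tau\rangle+2K'\delta.$$
Apply Lemma A.4 and the induction hypothesis with the constant $2K'$. They give $B$ such that $J-\varepsilon I\sqsubseteq R_1+\mathcal P^1(B)$ and
$$\vdash\{B-\varepsilon I\}\,S\,\{-R\},\qquad\text{where }R=R_1+\varepsilon I.$$
This derivation avoids (WhileT), because $-R_1\sqsubseteq0$. Finally, $J-\varepsilon I\sqsubseteq R+\mathcal P^1(B-\varepsilon I)$. Rules (WhileT) and (Imp) now yield $\{N-\varepsilon I\}\,W\,\{M-\varepsilon I\}$. ∎

### B.2 Proof of Theorem 6.3

We may assume that $m$ and the matrix size $n$ are powers of two. To arrange this, repeat constraints, pad with zeros, and add the projector onto the padding as a constraint.

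The program has $\log_2n$ data qubits, a flag qubit $f$, and a coin qubit. Fair coin tosses use the unitary $\sqrt X$, whose entries lie in $\mathbb Q(i)$. The loop continues while $f$ is measured in the state $|+\rangle$. Its body does the following.

1. Put the data in the state $I/n$, and reset the other qubits.
2. For each data qubit $q$, execute $(\mathbf{skip}\,\square\,q\mathrel{*{=}}X);(\mathbf{skip}\,\square\,q\mathrel{*{=}}Z)$. Call the resulting data state $\pi$.
3. Branch on a uniformly random $j$. In branch $j$, put $f$ in the state $\operatorname{diag}(p_j,1-p_j)$, where $p_j=\frac12+\beta_j\langle A_j,\pi\rangle$ and $\beta_j>0$. Reset all other qubits. Still inside the branch, execute $\mathbf{skip}\,\square\,f\mathrel{*{=}}Z$.

For a Pauli operator $g$, the choice between $\mathbf{skip}$ and $g$ can turn $(\pi+g\pi g)/2$ into $\pi$. Successive averaging over all the single-qubit $X$ and $Z$ operators sends every density operator to $I/n$. Hence step 2 can produce any density operator $\pi$.

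To implement step 3, rescale $A_j$ so that $A_j=\sum_Qc_QQ$ over Pauli strings $Q$, with integers $c_Q$ satisfying $\sum_Q|c_Q|\le2^b$. A tree of $O(bn^2)$ coin tosses selects each $Q$ with probability $|c_Q|2^{-b}$. Measure $\operatorname{sign}(c_Q)Q$ and record the result in $f$, with $0$ for the eigenvalue $+1$. With the remaining probability, record a fair coin. This gives $\beta_j=2^{-b-1}$.

The last choice can leave $f$ entirely in $|+\rangle$ iff $\operatorname{diag}(p_j,1-p_j)$ is a mixture of $|+\rangle$ and $|-\rangle$. This happens iff $p_j=\frac12$. If a feasible $\pi$ exists, the state $\rho$ with $f=|+\rangle$ and all other qubits zero therefore has a constant run with output $0$.

Otherwise, by compactness, every output of the body passes the exit test with probability at least some fixed $c>0$. The body preserves trace, and after waiting has ended the mass in the loop decays geometrically. Thus $\models\{I\}\,W\,\{I\}$. ∎

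### B.3 Proof of Theorem 6.4

Let $\Gamma=\{(x,\tau):x\in\mathrm{Pos},\ \tau\in[\![S]\!](\mathcal P^1(x))\}$. This is a closed convex semialgebraic cone, on which $\operatorname{tr}\mathcal P^0(x)+\operatorname{tr}\tau\le\operatorname{tr}x$.

For $K>2\|M\|$, let $C$ be the compact convex set of pairs $(J,J')$ such that $-KI\sqsubseteq J\sqsubseteq0$, $-KI\sqsubseteq J'\sqsubseteq0$, and
$$\langle J,x\rangle\le\langle M,\mathcal P^0(x)\rangle+\langle J',\tau\rangle\qquad\text{for all }(x,\tau)\in\Gamma.$$
A *path* is an infinite sequence with $(J_k,J_{k+1})\in C$ for all $k$. The constant sequence $-KI/2$ is a path. By telescoping, every path proves $\models^0\{J_0\}\,W\,\{M\}$.

**Lemma B.1.** *If $\models^0\{N\}\,W\,\{M\}$ and $\eta>0$, then for all large $K$ there is a path starting at $N-\eta I$.*

*Proof.* Define $G_W$ and $v=v_{W,M}$ using only behaviours which never wait in $W$. Theorem 3.4 with $y_k=0$, Lemma A.1(1)–(3), Lemma A.1(7) with $y=0$, and Lemma A.2 all hold with the same proofs. So for large $K$ we have $-KI\sqsubseteq N-\eta I$ and $N-\eta I\le v\le0$.

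Given any $J\le v$ with $-KI\sqsubseteq J$, apply Lemma A.3 to $v$ and the cone
$$\{(\tau,\ \langle J,x\rangle-\langle M,\mathcal P^0(x)\rangle-K\delta):x\in\mathrm{Pos},\ (\mathcal P^1(x),\tau,\delta)\in G_S\}.$$
We obtain $J'\le v$. The triples $(0,e,\operatorname{tr}e)$ show that $-KI\sqsubseteq J'$. The triples with $\delta=0$ show, by continuity, that $(J,J')\in C$. Now iterate. ∎

Call a path *eventually trigonometric* if, for all large $k$, $J_k=\sum_{i=1}^m\lambda_i^kT_i$ for fixed matrices $T_i$ and complex numbers $\lambda_i$ of modulus one.

**Lemma B.2.** *For every path $(J_k)$ and every $\eta>0$, some eventually trigonometric path starts at an operator $\sqsupseteq J_0-\eta I$.*

*Proof.* Let $Q$ be the closure of the set of starting points of eventually trigonometric paths. It is compact and convex, and it contains $-KI/2$. Put $h(y)=\max_{J\in Q}\langle J,y\rangle$, so that
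$$-\tfrac K2\operatorname{tr}y\le h(y)\le0\qquad(y\in\mathrm{Pos}).$$
It suffices to prove $J_0\le h$, because the minimax theorem then gives an element of $Q$ above $J_0$.

*Step 1: if $(J,J')\in C$ and $J'\in Q$, then $J\in Q$.* Let $0<\theta<1$. Choose a starting point $J''$ of an eventually trigonometric path with $\|J''-J'\|\le\theta K/2$. Mixing $(J,J')$ with the constant path, and using $\operatorname{tr}\tau\le\operatorname{tr}x$ on $\Gamma$, gives
$$\big((1-\theta)J-\theta KI,\ \ (1-\theta)J''-\theta KI/2\big)\in C.$$
The second component starts an eventually trigonometric path, and therefore so does the first. Let $\theta\to0$.

*Step 2: for every $y\in\mathrm{Pos}$, there are $e\in\mathrm{Pos}$ and $(y+e,\tau)\in\Gamma$ with*
$$K\operatorname{tr}e+\langle M,\mathcal P^0(y+e)\rangle+h(\tau)\le h(y).\tag{3}$$
Let $g(y)$ be the infimum of the left-hand side. That expression is at least $\frac K2(\operatorname{tr}e-\operatorname{tr}y)$, and it is nonpositive when $e=0$. So the infimum is finite, nonpositive and attained. Moreover $g$ is sublinear, and $g(y)\le g(y+e)+K\operatorname{tr}e$ for all $y,e\in\mathrm{Pos}$.

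Fix $y$, and apply Lemma A.3 to $g$ and the cone
$$\{(sy+e,\ sg(y)-K\operatorname{tr}e):s\ge0,\ e\in\mathrm{Pos}\}.$$
This gives $J\le g$ with $-KI\sqsubseteq J$ and $\langle J,y\rangle=g(y)$. In particular,
$$\langle J,x\rangle\le\langle M,\mathcal P^0(x)\rangle+h(\tau)\qquad\text{on }\Gamma.$$
The minimax theorem, over $Q$ and the part of $\Gamma$ with $\operatorname{tr}x\le1$, gives $J'\in Q$ with $(J,J')\in C$. By Step 1, $J\in Q$. Hence $g(y)\le h(y)$, which proves (3).

*Step 3: passing to the limit.* Suppose that $\gamma=\langle J_0,y_0\rangle-h(y_0)>0$ for some $y_0\in\mathrm{Pos}$. Iterating (3) gives $e_k\in\mathrm{Pos}$, $x_k=y_k+e_k$ and $(x_k,y_{k+1})\in\Gamma$ such that
$$c_k+h(y_{k+1})\le h(y_k),\qquad\text{where }c_k=K\operatorname{tr}e_k+\langle M,\mathcal P^0(x_k)\rangle.$$
Summing these inequalities and using the trace bound on $\Gamma$,
$$K\sum_{k<n}\operatorname{tr}e_k\le\frac K2\Big(\sum_{k<n}\operatorname{tr}\mathcal P^0(x_k)+\operatorname{tr}y_n\Big)\le\frac K2\Big(\operatorname{tr}y_0+\sum_{k<n}\operatorname{tr}e_k\Big).$$
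Thus $\sum_k\operatorname{tr}e_k\le\operatorname{tr}y_0$. It follows that the $y_k$ are bounded and that $\sum_k|c_k|<\infty$.

Since $-KI\sqsubseteq J_j$ and $(J_j,J_{j+1})\in C$, for all $j$ and $k$ we have
$$\langle J_j,y_k\rangle\le c_k+\langle J_{j+1},y_{k+1}\rangle.$$
This has two consequences. First, $\langle J_k,y_k\rangle-h(y_k)\ge\gamma$ for all $k$. Second, for each $s\in\mathbb Z$, the bounded sequence $\langle J_{k+s},y_k\rangle$ is nondecreasing up to summable errors, so it converges to a limit $a(s)$.

By a diagonal argument, choose $k_i\to\infty$ such that $J_{k_i+j}\to\hat J_j$ and $y_{k_i+j}\to\hat y_j$ for every $j\in\mathbb Z$. Then $(\hat J_j)$ is a two-sided path, and
$$\langle\hat J_j,\hat y_k\rangle=a(j-k),\qquad a(0)\ge h(\hat y_0)+\gamma.\tag{4}$$

*Step 4: averaging.* By (4), the translates of $a$ span a space of bounded sequences of dimension at most $d^2$. The shift is an invertible isometry of this space in the supremum norm. It is therefore diagonalisable over $\mathbb C$ with eigenvalues of modulus one, and so
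$$a(s)=\sum_{i=1}^m\alpha_i\lambda_i^s,\qquad|\lambda_i|=1.$$
Let $\operatorname{Mean}_j$ be a translation-invariant mean on bounded sequences. Put
$$w_n(j)=\Big|1+\sum_i\lambda_i^j\Big|^{2n},\qquad J_k^{(n)}=\frac{\operatorname{Mean}_j\,w_n(j)\hat J_{j+k}}{\operatorname{Mean}_j\,w_n(j)}.$$
Since $C$ is closed and convex, $(J^{(n)}_k)_k$ is a path. Its numerator equals $\operatorname{Mean}_j\,w_n(j-k)\hat J_j$, which is a trigonometric polynomial in $k$. Hence $J_0^{(n)}\in Q$.

Let $\mathbb G$ be the closure of $\{\lambda^j:j\in\mathbb Z\}$ in the $m$-torus, where $\lambda=(\lambda_1,\dots,\lambda_m)$, and let $\mu$ be its Haar measure. On trigonometric polynomials in $\lambda^j$, the mean is integration against $\mu$, as one checks on characters. Therefore
$$h(\hat y_0)\ \ge\ \langle J_0^{(n)},\hat y_0\rangle=\frac{\int|1+\sum_iz_i|^{2n}\,\sum_i\alpha_iz_i\ d\mu(z)}{\int|1+\sum_iz_i|^{2n}\ d\mu(z)}.$$
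The function $|1+\sum_iz_i|$ attains its maximum only at the identity, and every neighbourhood of the identity has positive measure. So the right-hand side tends to $\sum_i\alpha_i=a(0)$ as $n\to\infty$. This contradicts (4). ∎

**The algorithm.** Run two searches in parallel. Each test below is a first-order sentence over the reals, by Corollary 6.2.

The first search enumerates $n$. It tests whether there are $x_0,\dots,x_n$ with $(x_k,x_{k+1})\in\Gamma$ and
$$\langle N,x_0\rangle>\sum_{k<n}\langle M,\mathcal P^0(x_k)\rangle.$$
Every such sequence extends to a run. Since $M\sqsubseteq0$, this search succeeds iff $\not\models^0\{N\}\,W\,\{M\}$.

The second search enumerates integers $K>2\|M\|$, $n$ and $m$, and finite sets $U\subseteq\mathbb Z^m$. Let $\mathbb G_U$ be the subgroup of the $m$-torus defined by $z^u=1$ for all $u\in U$. The test asks for $\lambda\in\mathbb G_U$, a function $f(z)=\sum_iz_iT_i$, and operators $J_0,\dots,J_n$ such that

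- $N-\varepsilon I\sqsubseteq J_0$ and $J_n=f(1,\dots,1)$;
- $(J_k,J_{k+1})\in C$ for all $k<n$;
- $(f(z),f(\lambda z))\in C$ for all $z\in\mathbb G_U$.

If the test succeeds, then $J_{n+k}=f(\lambda^k)$ completes a path, and so $\models^0\{N-\varepsilon I\}\,W\,\{M\}$.

Conversely, suppose that $\models^0\{N\}\,W\,\{M\}$. Lemmas B.1 and B.2, with $\eta=\varepsilon/2$, give an eventually trigonometric path starting above $N-\varepsilon I$. Let $\lambda$ be its vector of frequencies, and let $U$ generate the lattice $\{u\in\mathbb Z^m:\lambda^u=1\}$. By Kronecker's theorem, $\{\lambda^k:k\ge0\}$ is dense in $\mathbb G_U$. Since $C$ is closed, the test succeeds for these parameters. Thus at least one of the two searches halts, and its answer is correct. ∎
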